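\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Claim}[Theorem]{Claim}

\def\eps{\epsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CA{{\mathcal A}}
\def\CF{{\mathcal F}}
\def\CL{{\mathcal L}}
\def\CN{{\mathcal N}}
\def\CO{{\mathcal O}}
\def\CP{{\mathcal P}}
\def\CT{{\mathcal T}}
\def\CU{{\mathcal U}}

\begin{document}

\title[Infinitely many periodic orbits at low energy]{Infinitely many periodic orbits of magnetic flows on a dense set of low energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a charge on a closed real-analytic Riemannian three-manifold, in an arbitrary nonzero real-analytic weakly exact magnetic field, has infinitely many contractible periodic orbits on each level in a dense set of low energy levels. No nondegeneracy or genericity is assumed, and the field may have zeros. The same conclusion holds in every dimension under a condition at the points where the field is strongest.
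\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq2$ and let $\sigma$ be a closed two-form on $M$. A charge in the magnetic field $\sigma$ moves according to the equation
$$
\nabla_{\dot\gamma}\dot\gamma=Y\dot\gamma,\qquad\text{where}\quad g(Yv,w)=\sigma(v,w).
$$
This is the Hamiltonian flow of the kinetic energy for a twisted symplectic form on $T^*M$, and its low energy levels surround the zero section. The work of Ginzburg and Kerman on symplectic extrema led to the following result.

\begin{Theorem}[\cite{GK}]
If $\sigma$ is symplectic, then there are arbitrarily low positive energy levels that carry a periodic orbit.
\end{Theorem}

Polterovich and Macarini \cite{Po,Ma} reached the same conclusion for nonzero \emph{weakly exact} forms, that is, closed forms whose integral over every two-sphere vanishes. Here we show that for real-analytic systems one orbit can often be replaced by infinitely many. In dimension three nothing further has to be assumed. Periodic orbits are always counted up to time shift and iteration.

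\begin{Theorem}\label{thm:three}
Let $(M,g)$ be a closed real-analytic Riemannian three-manifold and let $\sigma\not\equiv0$ be a real-analytic weakly exact two-form. Then there is $E_0>0$ such that the energy levels carrying infinitely many contractible periodic orbits are dense in $(0,E_0)$.
\end{Theorem}

When $\pi_2(M)=0$ or $H^2(M;\R)=0$, this covers all nonzero real-analytic magnetic fields. Examples are $S^3$, the three-torus and the hyperbolic three-manifolds, each with any real-analytic metric.

To state the general result, let $B$ be the function on the bundle of oriented tangent two-planes whose value on a plane with positive orthonormal basis $e_1,e_2$ is $\sigma(e_1,e_2)$. Its maximum over the planes at $x$ is the operator norm $\|Y_x\|$. We call $x$ \emph{isotropic} if $\dim\ker Y_x\leq1$ and $Y_x$ is a multiple of an isometry on $(\ker Y_x)^\perp$.

\begin{Theorem}\label{thm:main}
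Let $(M,g)$ be a closed real-analytic Riemannian manifold and let $\sigma\not\equiv0$ be a real-analytic closed two-form. Assume one of the following.
\begin{enumerate}
\item[(i)] The form $\sigma$ is weakly exact, and the points where $\|Y_x\|$ attains its maximum are isotropic.
\item[(ii)] The points where $B$ attains its maximum are nondegenerate critical points of $B$.
\end{enumerate}
Then there is $E_0>0$ such that the energy levels carrying infinitely many contractible periodic orbits are dense in $(0,E_0)$.
\end{Theorem}

For $n=3$ every point with $\sigma_x\neq0$ is isotropic, so Theorem \ref{thm:three} is a special case. Condition (i) also holds when $\sigma$ is symplectic and weakly exact and $g$ is conformal to a compatible metric.

These theorems do not settle the conjecture of Ginzburg and G\"urel \cite{GG} that, for symplectically aspherical $(M,\sigma)$, \emph{every} low level has infinitely many periodic orbits. We obtain a dense set of levels, and we need analyticity to follow one short orbit all the way down to energy zero. For $n\geq4$ we also leave open the case where both (i) and (ii) fail, although Proposition \ref{prop:1} below restricts that case severely.

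\subsection{Earlier results}
The existence of one orbit at low energy is now understood. Schlenk \cite{Sc} found an orbit on almost every low level. All low levels were treated for symplectic $\sigma$ in \cite{GG,Us}, for nowhere vanishing $\sigma$ in \cite{As}, and finally in general by Assenza, Benedetti and Macarini.

\begin{Theorem}[\cite{ABM}]
If $\sigma\not\equiv0$, then every sufficiently low energy level carries a short contractible periodic orbit near the set where $\|Y_x\|$ is maximal.
\end{Theorem}

Finite lower bounds of cup-length type are known for symplectic forms with compatible metrics \cite{Ke}. General results giving infinitely many orbits at low energy concern surfaces.

\begin{Theorem}[\cite{GG,GGM}]
If $M$ is an oriented surface of positive genus and $\sigma$ vanishes nowhere, then every sufficiently low energy level carries infinitely many periodic orbits.
\end{Theorem}

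\begin{Theorem}[\cite{AMMP}]
If $M$ is a surface and $\sigma$ is exact, then almost every energy level below the Ma\~n\'e critical value of the universal cover carries infinitely many periodic orbits.
\end{Theorem}

Versions of the last theorem for non-exact forms that change sign are proved in \cite{AB,AABMT}. In higher dimensions, special systems on contact manifolds with infinitely many orbits on all levels are constructed in \cite{DMS}. We know of no earlier result on infinitely many low energy orbits that applies to all analytic metrics and fields on a given manifold of dimension greater than two.

Our proof combines two known mechanisms. The first is the bifurcation of critical points caused by a change of critical groups (see \cite{MW}), together with the iteration theory of Bott and Gromoll--Meyer \cite{Bo,GM}. The second is Hingston's argument for degenerate extrema \cite{Hi}, which was developed further in \cite{Gi} and applied to Reeb flows in \cite{GHHM}. We show that for the short orbit of least action one of the two must operate. For this we extend Hingston's argument to allow a direction along the kernel of the field, and we combine it with Struwe's monotonicity method \cite{St}, since the levels need not have contact type.

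\section{Limiting dynamics and the variational problem}

We label energy levels by the speed $r>0$. Multiplying $\sigma$ by a constant, we assume that $\max\|Y_x\|=1$. The number $r_0>0$ below will be decreased finitely many times. We use the standard properties of bounded subanalytic sets: curve selection, analytic cell decomposition, and closure under first order definitions \cite{DM}.

\subsection{The variational problem}
Let $\CL$ be the Hilbert manifold of contractible $H^1$ loops $\gamma\colon\R/\Z\to M$. Put
$$
\ell(\gamma)=\Big(\int_0^1|\dot\gamma|^2\,dt\Big)^{1/2},\qquad S_r(\gamma)=r\ell(\gamma)-\Phi(\gamma),
$$
where $\Phi(\gamma)$ is the integral of $\sigma$ over a disc bounded by $\gamma$. If $\sigma$ is weakly exact, $S_r$ is defined on all of $\CL$. Otherwise we use it only for loops in small balls, with discs in the same balls. The number $\ell(\gamma)$ is at least the length $L(\gamma)$, with equality for loops of constant speed. The nonconstant critical points of $S_r$ are the contractible periodic orbits of speed $r$, linearly reparametrized.

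\subsection{The limiting dynamics}
The orbits of speed $r$ are described by the flow $\dot x=rv$, $\nabla_tv=Yv$ on the unit tangent bundle. This flow is analytic in $r$, including at $r=0$. After magnification by $1/r$, an orbit with $|Yv|=1$ converges to a unit circle of period $2\pi$. The next lemma selects a family of periodic orbits with such a limit. Orbits of this kind were found in \cite{ABM}; we give a different construction, by Nehari's method, because we need properties (1) and (2).

\begin{Lemma}\label{lem:branch}
There are short periodic orbits $y_r$ of speed $r\in(0,r_0)$ with the following properties.
\begin{enumerate}
\item For some integer $k>0$, the initial unit vector $v(r)$ and the period $\tau(r)$ are analytic functions of $r^{1/k}$ near $0$. Moreover $\tau(0)=2\pi$ and $|Yv(0)|=1$.
\item There are an open set $\CO_r\subset\CL$ containing $y_r$ and invariant under time shifts, and a continuous function $\nu$ on $\CO_r$, such that $S_r\geq S_r(y_r)$ on $\{\nu=0\}$. Arbitrarily $C^1$-close to $y_r$ there are smooth loops with $S_r<S_r(y_r)$ and with either sign of $\nu$.
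\end{enumerate}
Under condition (ii), the kernel of the Hessian of $S_r$ at $y_r$ is spanned by $\dot y_r$.
\end{Lemma}

\begin{proof}
As in \cite{GK}, we describe a short loop by its center of mass $x$. Thus $\gamma=\exp_x(r\xi)$, where $\xi$ is a loop in $T_xM$ with zero mean. The function $s_r(x,\xi)=r^{-2}S_r(\gamma)$ extends smoothly to $r=0$ for $\xi\neq0$, with
$$
s_0(x,\xi)=\|\dot\xi\|-\varphi(x,\xi),\qquad \varphi(x,\xi)=\frac12\int_0^1\sigma_x(\xi,\dot\xi)\,dt .
$$
Here $\|\cdot\|$ is the $L^2$ norm. The convergence $s_r\to s_0$ is uniform in $C^2$ where $\|\dot\xi\|$ is bounded and bounded away from zero. By Wirtinger's inequality, $\varphi\leq\|\dot\xi\|^2/4\pi$. When $\varphi=\pi$, equality holds exactly for the unit circles
\begin{equation}\label{eq:circle}
\xi(t)=e_1\cos2\pi t+e_2\sin2\pi t,\qquad e_1,e_2\text{ orthonormal},\quad\sigma_x(e_1,e_2)=1 .
\end{equation}

Let $\CN=\{\varphi=\pi,\ \|\dot\xi\|\leq3\pi\}$. On $\CN$ we have $s_0(x,\lambda\xi)=\lambda\|\dot\xi\|-\pi\lambda^2$. So for small $r$ the function $\lambda\mapsto s_r(x,\lambda\xi)$ is strictly concave on $[1/2,2]$ and has an interior maximum. Denote the maximal value by $I_r(x,\xi)$. Then $I_0=\|\dot\xi\|^2/4\pi\geq\pi$.

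The set $\CN$ is weakly sequentially compact and $I_r$ is weakly lower semicontinuous, so $I_r$ has a minimizer. As $r\to0$, minimizers satisfy $\|\dot\xi\|\to2\pi$. Hence they converge in $H^1$ to the set of circles \eqref{eq:circle}, and the constraint $\|\dot\xi\|\leq3\pi$ is inactive. The rays $\lambda\mapsto\lambda\xi$ are transverse to $\CN$. Therefore a minimizer, dilated by its optimal $\lambda$, is a critical point of $s_r$. Call the orbits obtained in this way \emph{minimal}. By the equation of motion they converge to circles in $C^1$.

Let $\CO_r$ consist of the loops $\exp_x(r\lambda\xi)$ with $\varphi(x,\xi)=\pi$, $\|\dot\xi\|<3\pi$ and $1/2<\lambda<2$. Let $\nu$ be the derivative of $s_r$ with respect to $\lambda$. Every minimal orbit has property (2), the required nearby loops being its dilations.

For small $\eta>0$, let $\CP$ be the set of triples $(r,v,\tau)$ with $0<r\leq\eta$, $|Yv|\geq1-\eta$ and $|\tau-2\pi|\leq\eta$ for which the orbit of $v$ is $\tau$-periodic. These orbits lie in $\CO_r\cap\{\nu=0\}$, and for small $r$ they include all minimal orbits. So the minimal orbits are the members of $\CP$ of least action for the given $r$. The action is analytic in $(r,v,\tau)$, as one sees by computing $\Phi$ over a geodesic cone. Thus the minimal orbits form a subanalytic set, and curve selection gives (1).

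Finally assume (ii), and consider the Hessian of $s_0$ at a circle \eqref{eq:circle}, using a local orthonormal frame. The harmonics of $\xi$ of order at least two split off, and the Hessian is positive definite and invertible on them. A first harmonic near the circle lies in an oriented plane $\Pi$ and has the form $ce^{2\pi it}+c'e^{-2\pi it}$ there. On such loops
$$
s_0=2\pi\sqrt{|c|^2+|c'|^2}-\pi\big(|c|^2-|c'|^2\big)B(\Pi).
$$
By (ii), the only degenerate direction at $|c|=1$, $c'=0$ is the argument of $c$. So the Hessian is invertible on a complement of the time shift, and this persists for small $r$.
\end{proof}

Consider the distance from $(v(r),\tau(r))$ to the set of pairs (initial vector, period) of the other periodic orbits of speed $r$, truncated at $1$. It is a subanalytic function of $r$. If it vanishes for all small $r$, then all low levels carry infinitely many contractible orbits and there is nothing to prove. Otherwise it is positive and continuous for small $r$. Hence we assume from now on:
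\begin{equation}\label{eq:isolated}
\text{$y_r$ is isolated among the orbits of nearby period, locally uniformly in $r\in(0,r_0)$.}
\end{equation}

\section{Simplification of the variational problem}

\subsection{Broken orbits}\label{sec:broken}
Take normal coordinates centered at $y_r(0)$, dilate them by $1/r$, and divide $g$ and $\sigma$ by $r^2$. We obtain a system on a fixed large ball in $\R^n$ that depends analytically on $r^{1/k}$. In it $y=y_r$ is a unit speed orbit of length $\tau(r)$. For $r=0$ the metric is flat, the field is constant and $y$ is a unit circle. Let $\vartheta$ be the radial primitive of the rescaled form. The \emph{action} of a curve is $\int(ds-\vartheta)$, and $A=r^{-2}S_r(y_r)>0$ denotes the action of $y$.

Fix a large integer $N$, independent of $r$, and put $h=\tau(r)/N$. On each ball of radius $10h$ meeting $y$, the magnetic form has a primitive $\vartheta'$ of norm less than $1/100$. Then $ds-\vartheta'$ is a Finsler metric whose geodesics are the orbits. So two distinct points near $y$ at distance at most $3h$ are joined by a unique action minimizing arc in such a ball. It has no conjugate points and depends analytically on its endpoints and on $r^{1/k}$. We call it a \emph{short orbit}.

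Let $P_j$, $j\in\Z/N$, be small Euclidean discs orthogonal to $y$ at $N$ equally spaced points. An \emph{$m$-polygon} is a closed curve made of $mN$ short orbits, with vertices indexed by $\Z/mN$ and $j$th vertex on $P_j$. We use linear coordinates on the discs that are centered on $y$ and analytic in $r^{1/k}$. Let $F_m=F_{m,r}$ be the action of an $m$-polygon minus $mA$. Its critical points are the periodic orbits near the iterate $y^m$. If $x_i$, $i\in\Z/m$, are the vertices on $P_0$, and $\zeta_i$ is the collection of vertices between $x_{i-1}$ and $x_i$, then
\begin{equation}\label{eq:sum}
F_m=\sum_{i\in\Z/m}G(x_{i-1},\zeta_i,x_i).
\end{equation}
The linear part of $G$ cancels in this sum, so we discard it and have $G(0)=0$, $dG(0)=0$.

Fix a thin tubular neighborhood $\CT$ of the lift of $y$ to the unit tangent bundle. A closed piecewise $C^1$ curve \emph{follows $y^m$} if its unit tangent vectors lie in $\CT$ and it winds $m$ times along $y$. Such a curve crosses the discs $P_j$ transversally, in cyclic order. Once one of its $m$ crossings with $P_0$ is labeled $x_0$, the crossings define an $m$-polygon whose action is at most that of the curve.

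We shall also use Birkhoff's homotopy, which replaces a growing initial part of an arc by a short orbit. Suppose that a curve follows $y^m$ closely and is divided into arcs of length at most $2h$. Then this homotopy deforms all the arcs into short orbits, through curves that follow $y^m$ closely and have no greater action. With constant speed parametrizations it is continuous in $\CL$.

\subsection{The index function}
The Hessian of $F_m$ at $0$ is invariant under the cyclic shift of the index $i$. Its complexification splits into Hermitian forms $H_r(\omega)$, $\omega^m=1$, defined on the variations that are multiplied by $\omega$ after one turn. The form $H_r(\omega)$ is defined for all $|\omega|=1$ and is analytic in $(r^{1/k},\omega)$. It is degenerate exactly when $\omega$ is an eigenvalue of the linearized return map of $y$, hence for finitely many $\omega$. Following Bott \cite{Bo}, let $\Lambda_r(\omega)=\Lambda_r(\bar\omega)$ be its index. The Morse index of $F_m$ at $0$ and the mean index are
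$$
i_m(r)=\sum_{\omega^m=1}\Lambda_r(\omega),\qquad \Delta(r)=\int_0^1\Lambda_r(e^{2\pi i\theta})\,d\theta .
$$
By dominated convergence, $\Delta(r)\to\Delta(0)$ as $r\to0$.

For $r=0$, the second variation of the action under a radial perturbation $\rho(s)$ in the plane of the circle is $\int_0^{2\pi}(|\rho'|^2-|\rho|^2)\,ds$. It is negative on constants, and on the span of $e^{i\theta s}$ and $e^{i(\theta-1)s}$ for $0<\theta<1$. Passing to broken Jacobi fields does not increase it. Therefore
\begin{equation}\label{eq:limit}
\Lambda_0(1)\geq1,\qquad \Lambda_0(\omega)\geq2\quad\text{for }\omega\neq1.
\end{equation}
In particular $\Lambda_r(1)\geq1$ for small $r$.

\begin{Lemma}\label{lem:min}
Let $0<r<r_0$. Suppose that in some coordinates centered at $0$ we have $F_1=V(u)+|w^+|^2-|w^-|^2$, where $w^-$ has at least one component. Then $w^-$ has exactly one component, and $V$ has a strict local minimum at $0$.
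\end{Lemma}

\begin{proof}
Suppose that $w^-$ has several components, or that $V$ takes negative values arbitrarily near $0$. Then any two points of $\{F_1<0\}$ close enough to $0$ can be joined in $\{F_1<0\}$ within a prescribed neighborhood of $0$. To see this, shrink $w^+$ to zero and push $w^-$ radially out to a fixed small sphere. Now $u$ can be moved freely near $0$. In the first case we finish by moving $w^-$ along the sphere. In the second we move $u$ to a point where $V<0$, and then $w^-$ can be moved freely.

Take two loops as in Lemma \ref{lem:branch}(2), with opposite signs of $\nu$. Deform each to constant speed without increasing $\ell$, and then to a polygon by Birkhoff's homotopy. Joining the two polygons as above gives a path in $\CO_r\cap\{S_r<S_r(y_r)\}$ along which $\nu$ changes sign. This contradicts Lemma \ref{lem:branch}(2). So $w^-$ has one component and $V\geq0$ near $0$. The minimum is strict by \eqref{eq:isolated}.
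\end{proof}

\begin{Lemma}\label{lem:groups}
Let $0<r<r_0$. Then $\Lambda_r(1)=1$. If $H_r(\omega)$ is nondegenerate for all $\omega\neq1$ with $\omega^m=1$, then the critical groups of $F_m$ at $0$ are nonzero exactly in degree $i_m(r)$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:min} to the coordinates given by the splitting lemma. It shows that $F_1$ has index one, and that its reduction to the kernel of the Hessian has a strict minimum. Under the assumption on $m$, the kernel of the Hessian of $F_m$ is fixed by the cyclic shift. The Lyapunov--Schmidt reduction of $F_m$ then takes place in the fixed subspace, where $F_m=mF_1$, as in \cite{GM}. So the reduced function of $F_m$ has a strict minimum too, and the shifting theorem gives the claim.
\end{proof}

\section{An outline of the proof}

Let $\CF$ be the set of $r\in(0,r_0)$ for which there are only finitely many contractible periodic orbits of speed $r$. We must show that $\CF$ contains no interval. Write $\CF=\bigcup_{T\in\mathbb N}\CF_T$, where $r\in\CF$ belongs to $\CF_T$ if every contractible periodic orbit of speed $r$ is an iterate of a contractible one of period at most $T$.

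\subsection{Step 1}
An interval in $\CF$ rules out bifurcations of the iterates of $y_r$. Analyticity then carries the resulting constraint down to $r=0$. This step uses neither (i) nor (ii).

\begin{Proposition}\label{prop:1}
If $\CF$ contains an interval, then for all $r\in(0,r_0)$ we have $\Delta(r)=\Delta(0)$ and the form $H_r(1)$ is degenerate.
\end{Proposition}

A null vector of $H_r(1)$ gives a periodic Jacobi field along $y_r$ that is not tangent to $y_r$. By the last assertion of Lemma \ref{lem:branch}, this proves Theorem \ref{thm:main} in case (ii).

\subsection{Step 2}
When the mean index keeps its limiting value, a linking argument produces critical values just below the actions of high iterates of $y_r$. Finitely many orbits cannot account for these values.

\begin{Proposition}\label{prop:2}
Assume (i), and let $r_0$ be sufficiently small. If $\Delta(r)=\Delta(0)$ for all $r\in(0,r_0)$, then $\CF$ has measure zero.
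\end{Proposition}

The two propositions together prove Theorem \ref{thm:main} in case (i).

\section{Step 1}

By cell decomposition we may choose $r_0$ so that, for $0<r<r_0$, the numbers $\theta\in(0,1)$ for which $H_r(e^{2\pi i\theta})$ is degenerate are analytic functions
$$
\theta_1(r)<\dots<\theta_p(r),
$$
with limits $c_j\in[0,1]$ as $r\to0$. The index is constant on each of the bands cut out by their graphs. Let $\lambda_0$ be its value on the lowest band and let $\eps_j$ be its jump across $\theta_j$. Then
\begin{equation}\label{eq:mean}
\Delta(r)=\lambda_0+\sum_j\eps_j(1-\theta_j(r)).
\end{equation}
If none of the numbers $m\theta_j(r)$ is an integer, then also
\begin{equation}\label{eq:index}
i_m(r)=1+(m-1)\lambda_0+\sum_j\eps_j\big(m-1-\lfloor m\theta_j(r)\rfloor\big).
\end{equation}

\subsection{Constancy of the indices}
Suppose that $\CF$ contains an interval. By Baire's theorem there are a compact interval $J\subset\CF$ and an integer $T$ such that $\CF_T\cap J$ is dense in $J$. Let $Q$ be a common multiple of $T!$ and of the denominators of the rational $c_j$. In this section $m\equiv1\pmod Q$. For such $m$, only finitely many $r\in J$ make some $m\theta_j(r)$ an integer.

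\begin{Claim}\label{claim:const}
Outside this finite set, $i_m(r)$ is independent of $r\in J$.
\end{Claim}

\begin{proof}
Since $J\subset\CF$, the origin is an isolated critical point of $F_{m,r}$ for every $r\in J$. Fix $r_*\in J$. A critical point of $F_{m,r}$ near $0$ is an iterate of a contractible orbit that first closes up after $m'$ turns, where $m'$ divides $m$. If $m'>1$, then $m'>T$, and the period of this orbit exceeds $T$. If $m'=1$, then \eqref{eq:isolated} applies. So there is a ball about $0$ in which $F_{m,r}$ has no other critical point, both for $r=r_*$ and for all $r\in\CF_T$ near $r_*$.

Critical groups do not change under a $C^1$-small perturbation that keeps the critical point unique in a fixed ball \cite[Chapter 8]{MW}. Hence they are the same at $r_*$ and at all nearby $r\in\CF_T$. As $\CF_T$ is dense in $J$, they are locally constant on $J$, and therefore constant. Now apply Lemma \ref{lem:groups}.
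\end{proof}

\subsection{Proof of Proposition \ref{prop:1}}
Divide \eqref{eq:index} by $m$ and let $m\to\infty$. By Claim \ref{claim:const}, $\sum\eps_j\theta_j$ is constant on $J$, and by analyticity on $(0,r_0)$. With \eqref{eq:mean} this gives $\Delta(r)=\Delta(0)$.

Let $\psi(x)=x-\lfloor x\rfloor-1/2$. It follows that $\sum_j\eps_j\psi(m\theta_j(r))$ is constant almost everywhere on $J$. Group the nonconstant $\theta_j$ into classes $C$, putting two of them in the same class if the functions $\theta_j-c_j$ are rational multiples of each other. Within a class write $\theta_j=c_j+k_j\phi_C$, where $k_j$ is a nonzero integer and $\phi_C$ is positive near $r=0$. Shrink $J$ so that each $\phi_C'$ has no zeros on it. Put
$$
f_{C,m}(x)=\sum_{j\in C}\eps_j\,\psi(mc_j+k_jx).
$$
These functions have zero mean on $\R/\Z$, and
\begin{equation}\label{eq:saw}
\sum_Cf_{C,m}(m\phi_C(r))=\kappa_m\quad\text{for almost every }r\in J,
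\end{equation}
where the constants $\kappa_m$ are bounded.

If $C\neq C'$ and $(a,a')$ is a nonzero pair of integers, then $a\phi_C+a'\phi_{C'}$ is not constant on $J$. Otherwise it would be constant on $(0,r_0)$, and hence zero, since it tends to zero with $r$. By the Riemann--Lebesgue lemma,
$$
\int_Je^{2\pi im(a\phi_C+a'\phi_{C'})}\,dr\to0\quad\text{as }m\to\infty,
$$
and the same holds for a single phase $a\phi_C$ with $a\neq0$. Multiply \eqref{eq:saw} by one of its summands and integrate over $J$. Approximate $\psi$ in $L^2$ by trigonometric polynomials of zero mean. The resulting error is small uniformly in $m$, because the $\phi_C'$ do not vanish. We conclude that
$$
\|f_{C,m}\|_{L^2(\R/\Z)}\to0\quad\text{for every class }C.
$$

Choose a sequence of $m$ along which each $mc_j$ converges in $\R/\Z$, with nonzero limit whenever $c_j\notin\Z$. This is possible by the choice of $Q$ for the rational $c_j$, and by equidistribution for the irrational ones. The limit of $f_{C,m}$ is piecewise linear and vanishes almost everywhere, so its jump at $x=0$ is zero. That is,
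$$
\sum_{j\in C,\ c_j\in\Z}\eps_j\operatorname{sign}k_j=0 .
$$
We have $k_j>0$ if $c_j=0$, and $k_j<0$ if $c_j=1$. Summing over the classes gives $\sum_{c_j=0}\eps_j=\sum_{c_j=1}\eps_j$. The symmetry $\Lambda_r(\omega)=\Lambda_r(\bar\omega)$ shows that these two sums are also negatives of each other. So both vanish.

Take $\theta_*\in(0,1)$ smaller than every positive $c_j$. For small $r$, lower semicontinuity of the index and \eqref{eq:limit} give
$$
\lambda_0=\lambda_0+\sum_{c_j=0}\eps_j=\Lambda_r(e^{2\pi i\theta_*})\geq2 .
$$
If $H_r(1)$ were nondegenerate for some $r\in(0,r_0)$, we would have $\lambda_0=\Lambda_r(1)=1$. This proves the proposition. \qed

\section{Step 2}

Assume (i). Then the limit point of the orbits $y_r$ is isotropic. Let $d+1$ be the rank of $Y$ at that point, so that $d\geq1$.

\subsection{A lower bound for the action}
For a sequence $z_i=(a_i,b_i)\in\R^d\times\R^d$, $i\in\Z/m$, write $\partial z_i=z_i-z_{i-1}$ and
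$$
\CA(z)=\sum_ib_i\cdot\partial a_i .
$$
In the next lemma $q_i$ is a real variable if $n=d+2$ and is absent if $n=d+1$.

\begin{Lemma}\label{lem:normal}
We have $\Delta(0)=d+1$. For each small $r>0$ there are $R>0$ and a function $V$, with $V(0)=0$ and $V(u)>0$ for $0<|u|\leq R$, such that the following holds for all $m$. Near $0$ the space of $m$-polygons has coordinates
$$
u_i=(z_i,q_i),\qquad w_i=(w_i^+,w_i^-),\qquad |u_i|,|w_i|<R,\qquad w_i^-\in\R,
$$
which are permuted by the cyclic shift, and in which
\begin{equation}\label{eq:normal}
F_m\geq\CA(z)-\frac14\sum_i|\partial z_i|^2+\sum_i\big(V(u_i)+|w_i^+|^2-|w_i^-|^2\big).
\end{equation}
The vertices $(x_{i-1},\zeta_i,x_i)$ are given by a smooth function of $(u_{i-1},u_i,w_i)$ that does not depend on $m$ or $i$.
\end{Lemma}

\begin{proof}
For $r=0$ write points of $P_0$ as $x=(a,q)$, with $a\in\R^d$ in the image of $Y$ and $q$ in its kernel. Let $(b,p)$ be the conjugate momenta. After time $2\pi$ every orbit regains its velocity and has moved only along $\ker Y$. So the return map is
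$$
(a,b,q,p)\mapsto(a,b,q+2\pi p,p).
$$
The quadratic part of $G(x,\zeta,x')$ generates this map: the solutions of $\partial_\zeta G=0$ parametrize its graph, with momenta $-\partial_xG$ and $\partial_{x'}G$. In particular the kernel $K$ of $\partial_\zeta^2G$ has dimension $d$.

For all small $r\geq0$, apply the Morse lemma with parameters on a fixed complement of $K$. This gives
$$
G=G_1(x,\eta,x')+|w^+|^2-|w^-|^2,\qquad\eta\in K,
$$
where the quadratic part of $G_1$ is continuous in $r$. For $r=0$ that part has the form $\eta\cdot T_1(x,x')+T_2(x,x')$, with $T_1$ linear and $T_2$ quadratic. The generating property shows that $\ker T_1=\{a=a'\}$, and that $T_2=|q'-q|^2/4\pi$ on this subspace. Hence a linear substitution $b=b(x,\eta,x')$, invertible in $\eta$, brings it to the form
\begin{equation}\label{eq:model}
b\cdot(a'-a)+|q'-q|^2/4\pi .
\end{equation}
We use the same substitution for all small $r$. Put $u=(a',b,q')$ and $V(u)=G_1(x',b,x')$. Then $F_1=V(u)+|w^+|^2-|w^-|^2$.

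For $r=0$ the Hessian of $V$ vanishes, so by \eqref{eq:limit} the variable $w^-$ has at least one component. By Lemma \ref{lem:min} it has exactly one, and for $r>0$ the function $V$ has a strict minimum at $0$. Now \eqref{eq:model} gives $\Lambda_0(\omega)=d+1$ for $\omega\neq1$. Thus $\Delta(0)=d+1$.

Fix a small $\delta>0$. Take $r$ small, and then a small neighborhood of the origin. Expanding in $x$ about $x'$, we get
$$
G_1=V(u)+\alpha_u(x'-x)+|q'-q|^2/4\pi+O(\delta|x'-x|^2),
$$
where $\alpha$ is a one-form on $u$-space that is $\delta$-close in $C^1$ to $\alpha_0=b\cdot da$. Let $\Gamma(u)$ be the closed Euclidean polygon with vertices $u_i$. Comparing $\alpha_{u_i}(\partial u_i)$ with the integral of $\alpha$ over the $i$th edge, we find
$$
\sum_iG_1=\sum_iV(u_i)+\int_{\Gamma(u)}\alpha+\sum_i\Big(\frac12\partial a_i\cdot\partial b_i+\frac{|\partial q_i|^2}{4\pi}\Big)+O\Big(\delta\sum_i|\partial u_i|^2\Big).
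$$
The implied constants depend only on $n$.

The dimension of $u$-space is at most $2d+1$, so $d\alpha$ has constant rank $2d$. By Darboux's theorem there is a local diffeomorphism $\chi$ fixing $0$, with $D\chi(0)=I+O(\delta)$ and $\chi^*d\alpha_0=d\alpha$. The integral of $\alpha$ over $\Gamma(u)$ equals that of $\alpha_0$ over $\chi(\Gamma(u))$. Straightening the edges of the latter curve changes this integral by at most $C_r\sum|\partial u_i|^3$. After shrinking the neighborhood, this is absorbed in the error term.

So we may take $\chi(u_i)$ as the new $u_i$, and replace $V$ by $V\circ\chi^{-1}$. The displayed formula then holds with $\alpha_0$ in place of $\alpha$. Finally,
$$
\int_{\Gamma(u)}\alpha_0+\frac12\sum_i\partial a_i\cdot\partial b_i=\CA(z),
$$
and \eqref{eq:normal} follows for $\delta$ small.
\end{proof}

Write $\CA(z)=\frac12\langle\mathsf Lz,z\rangle$ with $\mathsf L$ symmetric. Then $\|\mathsf Lz\|^2=\sum|\partial z_i|^2$. On the $\omega$-eigenspace of the shift, $\mathsf L$ has the eigenvalues $\pm|1-\omega|$, each $d$ times. Let $E$ be the direct sum of the negative eigenspaces of $\mathsf L$ and the space of the variables $w_i^-$, and let $\Pi$ be the orthogonal projection onto $E$. Thus
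$$
D:=\dim E=d(m-1)+m .
$$
For $m>1$, let $e$ be an eigenvector of $\mathsf L$ with eigenvalue $-\mu$, where $\mu=2\sin(\pi/m)$, and with $\|e\|^2=m$.

On an eigenvector with eigenvalue $\lambda$, the first two terms of \eqref{eq:normal} equal $(\lambda/2-\lambda^2/4)\|z\|^2$. This is nonnegative for $0\leq\lambda\leq2$. For $z=se$ it is at least $-\mu ms^2\geq-2\pi s^2$. Consequently
\begin{equation}\label{eq:key}
F_m\geq\sum_i\big(V(u_i)+|w_i|^2\big)-2\pi s^2\qquad\text{on the set }\{\Pi=se\}.
\end{equation}

\begin{Lemma}\label{lem:index}
If $\Delta(r)=\Delta(0)$, there is an even integer $Q$ such that $i_m(r)=D$ whenever $m\equiv1\pmod Q$.
\end{Lemma}

\begin{proof}
By \eqref{eq:key} with $s=0$, the Hessian of $F_m$ is nonnegative on the shift invariant subspace $\ker\Pi$. So $\Lambda_r(\omega)\leq d+1$ at every root of unity $\omega\neq1$. Away from the finitely many $\omega$ where $H_r(\omega)$ degenerates, $\Lambda_r$ is locally constant, and its mean is $d+1$. Hence $\Lambda_r=d+1$ there. Let $Q$ be an even common multiple of the orders of the degenerate roots of unity. Then $i_m=1+(m-1)(d+1)=D$.
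\end{proof}

\subsection{The linking argument}
Fix $r$ with $\Delta(r)=\Delta(0)$, and take $Q$ from Lemma \ref{lem:index}. Divide $g$ and $\sigma$ by $r^2$ on all of $M$. Then $y$ has speed one and $S_1(y^m)=mA$.

\begin{Proposition}\label{prop:link}
Let $\eps>0$. For every sufficiently large $m\equiv1\pmod Q$ there is a map
$$
f_0\colon S^{D-1}\to\{S_1<mA\}\subset\CL
$$
that is not homotopic, within $\{S_1<mA\}$, to a map into $\{S_1<mA-\eps\}$.
\end{Proposition}

To use \eqref{eq:key} in $\CL$, we need a projection to polygons that is controlled uniformly in $m$. Divide a loop $\gamma$ into $mN$ arcs of equal length $\bar h$, starting at $\gamma(0)$. Let $\CU$ be the set of loops satisfying the following conditions:
\begin{itemize}
\item $h/2<\bar h<2h$;
\item consecutive division points are joined by short orbits, and these form a curve $\gamma'$ that follows $y^m$;
\item the $m$-polygon $\pi(\gamma)$ determined by $\gamma'$ lies in the chart of Lemma \ref{lem:normal}.
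\end{itemize}
The set $\CU$ is open. The map $\pi$ is continuous on the $m$-fold covering of $\CU$ given by the choice of the vertex $x_0$. Moreover
\begin{equation}\label{eq:defect}
\operatorname{def}(\gamma):=S_1(\gamma)-mA-F_m(\pi(\gamma))\geq0 .
\end{equation}

\begin{Claim}\label{claim:closed}
There is $\eta>0$, independent of $m$, such that the set of $\gamma\in\CU$ with $\operatorname{def}(\gamma)\leq\eta$ and with all $|u_i|,|w_i|\leq\eta$ is closed in $\CL$.
\end{Claim}

\begin{proof}
It suffices to show that on this set the conditions defining $\CU$ hold with room to spare. Each replacement of an arc by a short orbit lowers the action by an amount between $0$ and $\eta$. The local Finsler metrics are within one percent of $ds$. So for small $\eta$ every edge of $\gamma'$ has length within three percent of $\bar h$. Since $\CT$ is thin, the length of $\gamma'$ is within one percent of $mNh$. Hence $0.9h\leq\bar h\leq1.1h$, and the lengths of the edges are bounded away from zero.

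A part of $\gamma'$ between two consecutive discs $P_j$ has endpoints close to $y$, and its action is within $\eta$ of the minimum. Minimizers are unique, so by the Arzel\`a--Ascoli theorem these parts converge uniformly to arcs of $y$ as $\eta\to0$. Thus all vertices of $\gamma'$ are close to $y$. Short orbits depend smoothly on their endpoints, so the unit tangent vectors of $\gamma'$ lie in a fixed compact subset of $\CT$. None of these estimates involves $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:link}]
Consider loops $\gamma\in\CU$, with a choice of $x_0$, and numbers $s\in[0,t]$ such that
\begin{equation}\label{eq:zero}
S_1(\gamma)<mA,\qquad\Pi(\pi(\gamma))=se .
\end{equation}
By \eqref{eq:key} and \eqref{eq:defect}, each of $\operatorname{def}(\gamma)$, $\sum V(u_i)$ and $\sum|w_i|^2$ is then less than $2\pi s^2$, and $S_1(\gamma)\geq mA-2\pi t^2$. Choose $t\in(0,R)$, independent of $m$, so small that $2\pi t^2<\eps$ and that all such $\gamma$ belong to the closed set of Claim \ref{claim:closed}.

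Clearly \eqref{eq:zero} has no solution with $s=0$. If $s=t$, then $\sum|u_i|^2\geq mt^2$. So $|u_i|\geq t/\sqrt2$ for at least $mt^2/2R^2$ indices $i$, and $\sum V(u_i)\geq cm$ for some $c>0$ independent of $m$. Hence for large $m$ there is no solution with $s=t$ either.

By Lemma \ref{lem:index}, the Hessian of $F_m$ is negative definite on a subspace of dimension $D$. The Hessian is nonnegative on $\ker\Pi$, so $\Pi$ maps this subspace isomorphically onto $E$. Let $f_0$ send each point of a very small sphere in this subspace to its polygon, traversed at constant speed from $x_0$. Then $f_0$ takes values in $\CU\cap\{S_1<mA\}$.

Birkhoff's homotopy shows that $\pi\circ f_0$, with the natural choice of $x_0$, is homotopic to the inclusion of the sphere. The homotopy stays near $0$ and within $\{F_m<0\}$, where $\Pi\neq0$. So $\Pi\circ\pi\circ f_0$ has degree $\pm1$ as a map to $E\setminus\{0\}$. The other choices of $x_0$ give the same degree, because the shift has odd order and therefore preserves the orientation of $E$. We take the sphere so small that $\|\Pi\circ\pi\circ f_0\|<t\|e\|$.

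Now let $f\colon S^{D-1}\times[0,1]\to\{S_1<mA\}$ be a homotopy starting at $f_0$. Let $W$ be the $m$-fold covering of the open set $f^{-1}(\CU)$ given by the choice of $x_0$. It is an oriented manifold whose boundary lies over the two ends of the homotopy. Consider the map
$$
W\times(0,t)\to E,\qquad(\xi,s)\mapsto\Pi(\pi(f(\xi)))-se .
$$
Its zero set is compact, by Claim \ref{claim:closed} and the absence of solutions with $s=0$ or $s=t$. Its degrees over $0$ at the two ends are therefore equal. At the initial end the degree is $\pm m\neq0$. So some loop at the final end satisfies \eqref{eq:zero}, and this loop has $S_1>mA-\eps$.
\end{proof}

The Palais--Smale condition may fail for $S_1$, so we pass to nearby speeds. The following consequence of Proposition \ref{prop:link} is proved in the appendix.

\begin{Lemma}\label{lem:struwe}
Let $m$ be as in Proposition \ref{prop:link}, with $mA>\eps$. There are $\rho_1>1$ and $a<mA$ such that, for almost every $\rho\in(1,\rho_1)$, the functional $S_\rho$ has a critical value in $[mA-\eps,a]$.
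\end{Lemma}

\subsection{Proof of Proposition \ref{prop:2}}
First we note that the speeds admitting a contractible periodic orbit with $S_r=0$ form a null set. Indeed, the triples $(r,v,\tau)$ describing contractible periodic orbits form an analytic set, which is a countable union of manifolds. On each of these manifolds the action $S$ is smooth and satisfies $dS=L\,dr$, where $L>0$ is the length. By Sard's theorem, the points where $dr=0$ contribute a null set of speeds. Near any other point, $\{S=0\}$ is a submanifold on which $r$ is locally constant.

Suppose that $\CF$ is not a null set. Then neither is some $\CF_T$. Choose $r\in\CF_T$ such that no contractible orbit of speed $r$ has zero action, and such that $\CF_T\cap(r,r')$ has positive outer measure for every $r'>r$. The points of $\CF_T$ that fail one of these conditions form a null set. Rescale so that $r=1$, adjusting $\CF_T$ accordingly.

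The critical values of $S_1$ are positive integer multiples of finitely many nonzero numbers $A_1,\dots,A_l$. If $A/A_j$ is rational, the nonzero distances between $A\Z$ and $A_j\Z$ are bounded below. If $A/A_j$ is irrational, the $m$ for which $mA$ is within $\eps$ of $A_j\Z$ have density at most $2\eps/|A_j|$ in the progression $1+Q\Z$. So for some $\eps>0$ there are arbitrarily large $m\equiv1\pmod Q$ such that
\begin{equation}\label{eq:gap}
\text{$S_1$ has no critical value in $[mA-\eps,mA)$.}
\end{equation}

Fix such an $m$, large enough for Lemma \ref{lem:struwe}. We obtain speeds $\rho_j\in\CF_T$ decreasing to $1$, and critical points $\gamma_j$ of $S_{\rho_j}$ with values in $[mA-\eps,a]$. Each $\gamma_j$ is an $n_j$-fold iterate of a contractible orbit of period at most $T$. A subsequence of these orbits converges to a contractible periodic orbit of speed one, whose action is not zero. Hence the $n_j$ are bounded along this subsequence. An iterate of the limit orbit then has action in $[mA-\eps,a]$, which contradicts \eqref{eq:gap}. This proves Proposition \ref{prop:2}, and with it Theorem \ref{thm:main}. \qed

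\section{Appendix: the monotonicity argument}

\begin{proof}[Proof of Lemma \ref{lem:struwe}]
We follow Struwe \cite{St}. We use the standard fact that a Palais--Smale sequence of $S_\rho$ has a convergent subsequence if $\ell$ is bounded and bounded away from zero along it. See \cite{Co,Me,Ab}, noting that $S_\rho$ is the free period action functional with the period chosen optimally. Since $|\Phi|\leq C\ell^2$ for small $\ell$, the function $\ell$ is bounded away from zero wherever $S_\rho$ exceeds a fixed positive number.

Choose $\rho_1>1$ with $a:=\max S_{\rho_1}\circ f_0<mA$. For $1\leq\rho\leq\rho_1$ put
$$
c(\rho)=\inf_f\,\max S_\rho\circ f,
$$
where $f$ runs over the maps homotopic to $f_0$ in $\{S_1<mA\}$. The function $c$ is nondecreasing. By Proposition \ref{prop:link},
$$
0<mA-\eps\leq c(\rho)\leq a .
$$
Almost every $\rho\in(1,\rho_1)$ is a point of differentiability of $c$. We show that for such $\rho$ the number $c(\rho)$ is a critical value of $S_\rho$.

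For small $\delta>0$ choose $f$ with $\max S_{\rho+\delta}\circ f\leq c(\rho+\delta)+\delta$. We have $S_{\rho+\delta}-S_\rho=\delta\ell$. Therefore, with $b=c'(\rho)+3$,
$$
\max S_\rho\circ f\leq c(\rho)+b\delta,
$$
and $\ell\leq b$ at every point of the image of $f$ where $S_\rho\geq c(\rho)-\delta$.

Suppose that $c(\rho)$ is not a critical value. Then there is $\beta\in(0,c(\rho))$ such that $\|dS_\rho\|\geq\beta$ on the set
$$
\{\ell\leq b+1,\ |S_\rho-c(\rho)|\leq\beta\}.
$$
Deform $f$ for unit time along the negative gradient of $S_\rho$, normalized to have norm at most one and cut off below the level $c(\rho)-\beta/2$. This changes $\ell$ by at most one. Every point that stays above the level $c(\rho)-\delta$ loses an amount of action that is bounded below independently of $\delta$. So for small $\delta$ the deformed map satisfies $S_\rho\leq c(\rho)-\delta$. During the deformation $S_1\leq S_\rho<mA$, so the deformed map belongs to the minimax class. This contradicts the definition of $c(\rho)$.
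\end{proof}

\end{document}
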